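\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Linear extension for Sobolev-Morrey spaces]{On linear extension operators preserving Sobolev-Morrey spaces on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear extension problem for Sobolev spaces of order $l$ built on the Morrey spaces $M^\lambda_p(\R^n)$, with $1<p<\infty$ and $0<\lambda<n$. The space of restrictions to an open set has a bounded linear extension operator, whatever the set, if and only if none of the numbers $p,2p,\dots,lp$ lies in $[n-\lambda,n]$. We also find the exact conditions for connected open sets and, when $n\ge2$, for Whitney's problem on closed sets.
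\end{abstract}
\maketitle

\section{Introduction}

Given a space of functions on $\R^n$ and a set $E$, every restriction to $E$ has by definition an extension of almost minimal norm. One of the oldest questions in extension theory is whether such an extension can be chosen linearly. For $W^{l,\infty}(\R^n)$ this is possible for every $E$, by a theorem of Fefferman~\cite{fe09}, and Fefferman, Israel and Luli~\cite{fil} proved the same for $W^{l,p}(\R^n)$ with $p>n$. For $p>n$ and data consisting of full jets, Whitney's classical operator suffices, see Shvartsman~\cite{sh}. Smaller exponents are harder. Haj\l asz, Koskela and Tuominen~\cite{hkt} treated domains satisfying the measure density condition, and Rychkov~\cite{ry} treated $d$-thick open sets of small codimension $n-d$. Very recently Yang, Yuan and Zhao~\cite{yyz} settled the case $l=n=2$, $1<p<2$, for arbitrary sets.

Sobolev-Morrey spaces form a scale joining $W^{l,p}$ to $W^{l,\infty}$, and for them linear extension operators are known under regularity assumptions on the set. Fanciullo and Lamberti~\cite{fl} showed that Burenkov's operator is one on Lipschitz domains, and Lamberti and Violo~\cite{lv} did so for Stein's operator. For uniform domains we refer to Koskela, Zhang and Zhou~\cite{kzz} and to Zhu, Yang and Yuan~\cite{zyy}. Our purpose is to find out what happens when all regularity assumptions are dropped.

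Let $l\in\N$, $p\in\,]1,\infty[$ and $\phi:\,]0,\infty[\,\to\,]0,\infty[$. We write $|\nabla^if|=\sum_{|\alpha|=i}|D^\alpha f|$, $\la f\ra=\sum_{i\le l}|\nabla^if|$, and
$$
\|f\|_{M^\phi_p}=\sup_{x\in\R^n,\ r>0}\Big(\frac1{\phi(r)}\int_{B_r(x)}|f|^pdy\Big)^{1/p},\qquad \|f\|_{W^lM^\phi_p}=\|\la f\ra\|_{M^\phi_p}.
$$
If $\phi(r)=r^\lambda$ we write $M^\lambda_p$. The values $\lambda=0$ and $\lambda=n$ give $W^{l,p}$ and $W^{l,\infty}$. Let $E$ be open, or else let $E$ be closed and $lp>n-\lambda$, so that our functions are continuous. We say that $E$ {\it admits a linear extension operator} if the restriction map from $W^lM^\lambda_p(\R^n)$ onto $W^lM^\lambda_p(\R^n)|_E$, with the quotient norm, has a bounded linear right inverse.

Our main result is the following classification, valid for $0<\lambda<n$. A linear extension operator exists
\begin{itemize}
\item for all open sets if and only if $\{p,2p,\dots,lp\}\cap[n-\lambda,n]=\emptyset$;
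\item for all connected open sets if and only if $\{p,2p,\dots,lp\}\cap[n-\lambda,n-1]=\emptyset$;
\item for all closed sets, when $n\ge2$, if and only if $lp>n$ and $(l-1)p<n-\lambda$.
\end{itemize}
See Theorem~\ref{main}. For instance, if $lp<n-\lambda$ nothing at all has to be assumed on the open set. On the other hand, if $l,n\ge2$ and $p>n$, the theorems of \cite{fil} and \cite{fe09} hold at the two ends of the scale, while their analogue is false for every intermediate $\lambda$. We do not consider $p=1$, nor the intrinsic description of the restrictions.

The existence statements follow from an estimate on single balls, Theorem~\ref{ball}, which also covers general functions $\phi$. We first build an operator adapted to finitely many functions and balls, by solving a weighted $L^\infty$ problem, and then remove this dependence by convexity. This is in the spirit of Rubio de Francia's extrapolation~\cite{rdf} and of Pisier's theory of regular operators~\cite{pi}. The use of convex sets of polynomials and of ordered sets of multi-indices comes from Fefferman~\cite{fe05}. The refinement equation of B-splines was used to reduce an extension problem to chains of cubes in \cite{yyz}. That paper also shows that a single operator cannot in general serve two exponents, and our counterexamples rest on a similar conflict between two norms.

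Section 2 contains the finite-dimensional part of the argument. In Section 3 we construct the operator. In Section 4 we give the counterexamples and prove the classification.

\section{A stability property of convex sets of polynomials}

Let $\cP$ be the space of real polynomials of degree at most $l-1$, and $N=\dim\cP$. A {\it body} is a closed, convex, symmetric set $\sigma\subset\cP$ with non-empty interior, and $\|\cdot\|_\sigma$ is its Minkowski functional. We set
$$
|P|_{x,r}=\max_{|\alpha|<l}r^{|\alpha|}|D^\alpha P(x)|.
$$
By Taylor's formula there is $\eta=\eta(n,l)>0$ such that $|x-y|\le\eta r$ implies
\begin{equation}\label{taylor}
r^{|\alpha|}|D^\alpha P(y)-D^\alpha P(x)|\le\frac{|P|_{x,r}}{2N},\qquad\text{hence}\quad|P|_{y,r}\le2|P|_{x,r}.
\end{equation}

\begin{lemma}\label{frame}
Let $\sigma$ be a bounded body, $x\in\R^n$ and $r,\beta>0$. There exist a set $\cA$ of multi-indices of order less than $l$ and a projection $\Pi$ of $\cP$, with kernel $\{P:D^\alpha P(x)=0\ \forall\alpha\in\cA\}$, such that for all $P\in\cP$
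\begin{equation}\label{fr}
\begin{aligned}
\|\Pi P\|_\sigma&\le N\|P\|_\sigma,&\qquad|P-\Pi P|_{x,r}&\le\beta\|P\|_\sigma,\\
\|\Pi P\|_\sigma&\le N^2\beta^{-1}|P|_{x,r},&|\Pi P|_{x,r}&\le N|P|_{x,r}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Use the coordinates $P_\alpha=r^{|\alpha|}D^\alpha P(x)/\beta$. Choose $\cA$ and $P^a\in\sigma$, $a\in\cA$, so as to maximize $|\det(P^a_\alpha)_{a,\alpha\in\cA}|$, the empty determinant being $1$. Let $\Pi P=\sum c_aP^a$ be the combination with the same coordinates as $P$ in $\cA$.

By Cramer's rule, each of the following numbers is, up to sign, a competing determinant divided by the maximal one, and so has modulus at most $1$: the $c_a$, if $P\in\sigma$ (replace a polynomial); $(P-\Pi P)_\gamma$, if $P\in\sigma$ and $\gamma\notin\cA$ (add a polynomial and an index); the entries of the inverse matrix (remove a polynomial and an index); the coefficient of $P_\alpha$ in $(\Pi P)_\gamma$, $\gamma\notin\cA$ (replace an index). These four facts give the four inequalities.
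\end{proof}

We call $(\cA,\Pi)$ a {\it $\beta$-frame} for $(\sigma,x,r)$. Its {\it profile} is the sequence of the numbers $\#\{\alpha\in\cA:|\alpha|\le j\}$, $j=0,\dots,l-1$. Profiles are ordered lexicographically. If $\cA\ne\emptyset$ we set $e_\alpha(y)=(y-x)^\alpha/\alpha!$ and, for a parameter $A\ge4$,
\begin{equation}\label{theta}
\vartheta(\rho)=\max_{\alpha\in\cA}(A/\rho)^{|\alpha|}\|\Pi e_\alpha\|_\sigma,\qquad\text{so that}\quad\|\Pi P\|_\sigma\le N\vartheta(\rho)|P|_{x,\rho}.
\end{equation}

\begin{lemma}\label{order}
There is $A_0=A_0(n,l)\ge4$ such that for all $A\ge A_0$ and $\Gamma\ge1$ there is $c>0$ with the following property. Let $(\cA,\Pi)$ be a $\beta$-frame for $(\sigma,x,r)$ with $\cA\ne\emptyset$. Let $r'\ge Ar$, $|x-x'|\le\eta r'$, and let $\sigma'$ be a bounded body such that
\begin{equation}\label{incl}
\sigma'\subset\sigma+\sum_u\{P:|P|_{x,\rho_u}\le b_u\},\qquad r\le\rho_u\le r',\qquad\sum_ub_u\vartheta(\rho_u)\le\Gamma,
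\end{equation}
the sums being finite. If $\beta'\ge c/\vartheta(r')$, then every $\beta'$-frame $(\cA',\Pi')$ for $(\sigma',x',r')$ has strictly smaller profile than $(\cA,\Pi)$.
\end{lemma}

\begin{proof}
Put $m_\alpha=\|\Pi e_\alpha\|_\sigma$, let $\alpha_*$ attain the maximum in $\vartheta(r')$, and let $j_*=|\alpha_*|$. Dilating the variable and multiplying $\sigma,\sigma',\beta,\beta',b_u$ by a constant, we may assume $r'=1$ and $m_{\alpha_*}=1$. Then for $\alpha\in\cA$
\begin{equation}\label{norma}
\beta\le N^2r^{j_*},\qquad\sum_ub_u\rho_u^{-|\alpha|}m_\alpha\le\Gamma,\qquad m_\alpha\le1/A\ \text{ if }|\alpha|>j_*.
\end{equation}
The number $\delta=N^3/\beta'$ is at most $N^3A^l/c$. Below, $\varepsilon$ denotes quantities bounded by $C(N)(\delta\Gamma+1/A)$. They are as small as we wish if $A_0$ and then $c$ are large.

Fix $j\le j_*$ and set $[P]=\max_{|\gamma|\le j}|D^\gamma P(x)|$. Then $[P]\le\rho^{-j}|P|_{x,\rho}$ for $\rho\le1$, so $[\Pi e_\alpha]\le Nr^{|\alpha|-j}$. Also $\sum_ub_u\rho_u^{-j}\le\Gamma$ by \eqref{norma}.

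Let $V$ be the space with basis $\Pi'((y-x')^\alpha/\alpha!)$, where $\alpha\in\cA'$, $|\alpha|\le j$. Each basis element lies in $(N^2/\beta')\sigma'$. We split it according to \eqref{incl} and extend the splitting linearly to $V$, writing $P=P^\circ+\sum_uP^u$. Let $P\in V$ have largest coefficient of modulus $1$ in this basis. By \eqref{taylor} and \eqref{fr},
$$
[P]\ge1/2,\qquad|P|_{x,1}\le2N,\qquad\|P^\circ\|_\sigma\le\delta,\qquad|P^u|_{x,\rho_u}\le\delta b_u.
$$
Thus $[P-P^\circ]\le\delta\Gamma$ and $[P^\circ-\Pi P^\circ]\le r^{-j}\beta\delta\le N^2\delta$. Moreover
$$
\Pi P^\circ=\sum_{\alpha\in\cA}c_\alpha\Pi e_\alpha,\qquad c_\alpha=D^\alpha P^\circ(x),\qquad|c_\alpha|\le2N+\delta\sum_ub_u\rho_u^{-|\alpha|}.
$$
If $|\alpha|>j$, then $|c_\alpha|[\Pi e_\alpha]\le2N^2r+N\delta\sum_ub_u\rho_u^{-j}\le\varepsilon$. Therefore
\begin{equation}\label{half}
\frac12\le\sum_{\alpha\in\cA,\ |\alpha|\le j}|c_\alpha|[\Pi e_\alpha]+\varepsilon.
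\end{equation}
Hence the linear map $P\mapsto(c_\alpha)_{\alpha\in\cA,|\alpha|\le j}$ is injective on $V$, and the entry of index $j$ in the profile of $\cA'$ does not exceed that of $\cA$.

If $j=j_*$, the map remains injective when $c_{\alpha_*}$ is omitted. Indeed, if all its other components vanish, then by \eqref{norma}
$$
|c_{\alpha_*}|=\|c_{\alpha_*}\Pi e_{\alpha_*}\|_\sigma\le\|\Pi P^\circ\|_\sigma+\sum_{|\alpha|>j_*}|c_\alpha|m_\alpha\le\varepsilon,
$$
which contradicts \eqref{half} because $[\Pi e_{\alpha_*}]\le N$. So the inequality is strict at $j_*$.
\end{proof}

The next lemma provides linear corrections which keep a perturbed sequence of polynomials inside a sequence of moving bodies, with a constant independent of the number of steps.

\begin{lemma}\label{stab}
Let $A\ge A_0$ and $C_0\ge1$. There is $c=c(n,l,A,C_0)$ such that with every body $\sigma$, point $x$ and $r,\omega>0$ one can associate a linear map $S=S(\sigma,x,r,\omega)$ of $\cP$ so that the following statements hold, where $\cB=\{P:|P|_{x,r}\le\omega\}$.
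\begin{itemize}
\item[(i)] $|SP|_{x,r}\le N|P|_{x,r}$ for all $P$, and $(I-S)\sigma\subset c\cB$.
\item[(ii)] If $1\le j\le l$ and $r^{|\alpha|}|D^\alpha P(x)|\le C_0\omega$ for all $P\in\sigma$ and $|\alpha|<j$, then $S$ vanishes on the polynomials of degree less than $j$.
\item[(iii)] Let $(\sigma_t,x_t,r_t,\omega_t)$ be a finite sequence with
$$
r_{t+1}\le r_t/A,\qquad\sigma_t\subset\sigma_{t+1}+C_0\cB_t,\qquad\cB_t\subset C_0\sigma_{t+1},
$$
and $|x_t-x_s|\le\eta r_s$ for $s<t$. If $X_0\in\sigma_0$ and $X_{t+1}-S_tX_t\in\cB_t$ for all $t$, then $X_t\in c\sigma_t$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume first that the bodies are bounded. Number the possible profiles increasingly from $0$ to $L$, so that $0$ corresponds to $\Pi=0$ and $L$ to $\Pi=I$. Fix a $\beta$-frame for each $\beta\in2^{\Z}$. By \eqref{fr}, its profile is $L$ when $\beta$ is small. Let $\Lambda\ge2C_0N^2$ be a constant to be chosen. If the profile $m<L$ occurs, let $\beta_m$ be the least $\beta$ at which it does, let $\Pi_m$ be the corresponding projection, and set
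$$
\kappa_m=\min\{1,\Lambda^{L-m}\omega/\beta_m\}.
$$
If it does not occur, set $\kappa_m=0$ and $\Pi_m=0$. Finally set $\kappa_L=1$, $\Pi_L=I$ and
$$
S=\sum_{m=0}^L\kappa_m\prod_{i<m}(1-\kappa_i)\,\Pi_m.
$$
This is a convex combination, and (i) follows from \eqref{fr}.

Under the hypothesis of (ii), if a $\beta$-frame contains some $\alpha$ with $|\alpha|<j$, then $D^\alpha\Pi e_\alpha(x)=1$ and \eqref{fr} give $\beta\le C_0N^2\omega$. Hence the frame with $C_0N^2\omega<\beta\le2C_0N^2\omega$ contains no such $\alpha$, and neither does any frame of equal or smaller profile. Its profile $m$ has $\kappa_m=1$, and (ii) follows.

In the proof of (iii), $c$ is independent of $\Lambda$. Let
$$
M=\max_t\|X_t\|_{\sigma_t},\qquad y_m=\max_{i\le m}\max_t\|\Pi_{i,t}X_t\|_{\sigma_t}.
$$
We claim that
\begin{equation}\label{ind}
y_m\le c(1+y_{m-1}+M/\Lambda),\qquad1\le m\le L.
\end{equation}
Since $y_0=0$ and $M\le y_L$, this gives $M\le c(1+M/\Lambda)$, and (iii) follows for large $\Lambda$.

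Fix $t$ at which the profile $m$ occurs, let $\Pi=\Pi_{m,t}$, let $\vartheta$ be given by \eqref{theta}, and put $\theta_s=\omega_s\vartheta(r_s)$ for $s<t$. By \eqref{taylor} and \eqref{theta}, $\theta_s$ is comparable to $\sup_{P\in\cB_s}\|\Pi P\|_{\sigma_t}$. We have
\begin{equation}\label{iter}
\sigma_s\subset\sigma_t+C_0\sum_{s\le u<t}\cB_u,
\end{equation}
so $\cB_s\subset C_0\sigma_{s+1}$ yields $\theta_s\le c(1+\sum_{s<u<t}\theta_u)$. Let $s_0$ be the largest $s$ with $\sum_{s\le u<t}\theta_u\ge1$, or $s_0=0$ if there is none. Then $\sum_{s_0\le u<t}\theta_u\le c$, and by \eqref{iter}
\begin{equation}\label{window}
\|\Pi P\|_{\sigma_t}\le c\|P\|_{\sigma_s},\qquad s_0\le s\le t.
\end{equation}
By \eqref{iter} and Lemma~\ref{order}, at each time $s\in[s_0,t[$ some profile $i<m$ occurs with $\beta_{i,s}\le c\omega_s/\theta_s$. Consequently
\begin{equation}\label{qs}
q_s:=\prod_{i<m}(1-\kappa_{i,s})\le\max\{0,1-\Lambda^{L-m+1}\theta_s/c\}.
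\end{equation}
Separating the profiles below $m$ from the others, we write
$$
S_sX_s=(1-q_s)V_s+q_s(X_s+E_s),\qquad\|V_s\|_{\sigma_s}\le y_{m-1},\quad E_s\in LM\Lambda^{L-m}\cB_s.
$$
Put $\pi_s=\prod_{s\le u<t}q_u$, so that $\sum_s\pi_{s+1}(1-q_s)\le1$. We iterate the recursion from $s_0$ to $t$, apply $\Pi$ and use \eqref{window}, obtaining
$$
\|\Pi X_t\|_{\sigma_t}\le c\Big(\pi_{s_0}\|X_{s_0}\|_{\sigma_{s_0}}+y_{m-1}+M\Lambda^{L-m}\sum_{s=s_0}^{t-1}\pi_{s+1}q_s\theta_s+\sum_{s=s_0}^{t-1}\theta_s\Big).
$$
By \eqref{qs}, $q_s\theta_s\le c\Lambda^{m-L-1}(1-q_s)$, so the third term is at most $cM/\Lambda$. As for the first, either $\pi_{s_0}\le e^{-\Lambda/c}\le c/\Lambda$, or $s_0=0$ and the term is at most $1$. This proves \eqref{ind}.

For general bodies, put $\sigma^{(h)}=\{P\in\sigma:|P|_{0,1}\le h/r\}$ and let $S$ be the limit of the bounded sequence $S(\sigma^{(h)},x,r,\omega)$ along a fixed free ultrafilter on $\N$. Since $r_{t+1}<r_t$, a finite sequence satisfying the hypotheses of (iii) still satisfies them after truncation, if $h$ is large. All three statements pass to the limit.
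\end{proof}

\section{Linear extension operators on thick sets}

A set $E\subset\R^n$ is {\it $d$-thick} if there is $\gamma>0$ such that, for $x\in E$ and $r\le1$, every covering of $E\cap B_r(x)$ by balls of radii $\rho_i$ satisfies $\sum\rho_i^d\ge\gamma r^d$. Every set is $0$-thick with $\gamma=1$, and every connected open set is $1$-thick.

Throughout this section $E$ is $d$-thick, $j\in\{0,\dots,l\}$, and $J$ is a closed subspace of $W^{l,p}_{loc}(\R^n)$, which plays the role of the functions vanishing on $E$. We assume:
\begin{itemize}
\item[(J1)] $J$ is stable under multiplication by $C^l$ functions and contains all $C^l$ functions vanishing on $E$;
\item[(J2)] if $j\ge1$, then $(l-j+1)p>n-d$, and the averages of $D^\alpha f$ on $B_\rho(x)$ tend to $0$ with $\rho$, for all $f\in J$, $x\in E$, $|\alpha|<j$.
\end{itemize}
We also fix $\mu$ with
$$
0<\mu<n-(l-j)p.
$$
A linear map $T$ from a subspace of $W^{l,p}_{loc}(\R^n)$ to $W^{l,p}_{loc}(\R^n)$ is {\it admissible} if, on its domain, $f-Tf\in J$ for all $f$, and $Tf=0$ for $f\in J$. Constants $c$ depend only on $n,l,p,j,d,\gamma,\mu$. We choose $\nu\in\,]\mu,n-(l-j)p[$ and then an integer $A\ge A_0$ such that
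\begin{equation}\label{A}
2NA^{l-j-n/p}\le A^{-\nu/p}.
\end{equation}

Let $\psi\in C^l$ be the convolution of $l+2$ copies of $\chi_{[0,1]^n}$. For $k\ge0$, let $\cD_k$ be the family of the cubes $Q=A^{-k}(z+]0,l+2[^n)$, $z\in\Z^n$. We set $\ell_Q=A^{-k}$ and $\psi_Q(x)=\psi(A^kx-z)$, and $Q^*$ is the concentric cube of triple size. The function $\psi_Q$ is positive exactly on $Q$, and $\sum_{Q\in\cD_k}\psi_Q=1$. The refinement equation of B-splines reads
\begin{equation}\label{refine}
\psi_{Q'}=\sum_{Q\in\cD_k}a_{Q',Q}\psi_Q\quad(Q'\in\cD_{k-1}),\qquad\sum_{Q'\in\cD_{k-1}}a_{Q',Q}=1,
\end{equation}
where the coefficients are non-negative and take finitely many values. If $a_{Q',Q}>0$ we call $Q'$ a {\it parent} of $Q$; then $Q\subset Q'$ and $Q^*\subset(Q')^*$. A {\it chain} is a sequence of cubes each of which is a parent of the next.

Sobolev's integral representation \cite[Chap.~3]{bu} provides, for every cube $U$ and $f\in W^{l,p}(U)$, a polynomial $P\in\cP$ such that for $|\alpha|<l$
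\begin{equation}\label{sob}
|D^\alpha(f-P)(x)|\le c\int_0^{2\,{\rm diam}\,U}\rho^{l-|\alpha|-n-1}\|\nabla^lf\|_{L^1(U\cap B_\rho(x))}\,d\rho
\end{equation}
at every $x\in U$ where $D^\alpha f$ is the limit of its averages. Let $P_Q$ be the orthogonal projection onto $\cP$ in $L^2(\psi_Qdx)$. It extends to $L^1_{loc}$, with
\begin{equation}\label{proj}
\sup_Q|P_Qf|\le c\ell_Q^{-n}\int|f|\psi_Q\,dx.
\end{equation}
Hence for $U=Q^*$ one may take $P=P_Qf$ in \eqref{sob}. If $\cM$ is the Hardy-Littlewood maximal operator and $Q'$ is a parent of $Q$, it follows that
\begin{gather}
|D^\alpha(f-P_Qf)|\le c\ell_Q^{l-|\alpha|}\cM(\chi_{Q^*}\nabla^lf)\quad\text{a.e. on }Q^*,\quad|\alpha|\le l,\label{max}\\
\sup_{Q'}|P_Qf-P_{Q'}f|\le c\ell_Q^{l-n}\|\nabla^lf\|_{L^1((Q')^*)}.\label{step}
\end{gather}

\subsection{The case of prescribed majorants}

Let $0\le h_0\le h_1\le\dots$ be non-zero functions in $L^p(\R^n)$, equal to a function $h$ from some index on. Fix $1<q<q_1<p$, with $(l-j+1)q>n-d$ if $j\ge1$, and set
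$$
g_k=(\cM h_k^{q_1})^{1/q_1},\qquad g=(\cM h^{q_1})^{1/q_1}.
$$
Then $h_k\le g_k\le g$ and $\|g\|_p\le c\|h\|_p$. By Coifman and Rochberg~\cite{cr}, $\cM((\cM v)^\theta)\le c(n,\theta)(\cM v)^\theta$ for $0<\theta<1$. Thus $\cM(g_k^q)\le cg_k^q$ and $\cM g_k\le cg_k$. For $Q\in\cD_k$, let $m_Q$ be the largest number in $2^{\Z}$ not exceeding the essential infimum of $g_k$ on $Q^*$. These numbers do not decrease along chains, and
\begin{equation}\label{aone}
\int_{Q^*}g_k^q\,dx\le c\ell_Q^nm_Q^q.
\end{equation}
We set $\omega_Q=\ell_Q^lm_Q$ and $r_Q={\rm diam}\,Q^*/\eta$. If $Q$ meets $E$, we let $\Sigma_Q$ be the closure of
$$
\{P_Qf:\ f\in J,\ |\nabla^lf|\le g_k\text{ a.e. on }Q^*\},
$$
and otherwise we let $\Sigma_Q=\cP$.

Suppose that $j\ge1$ and $Q$ meets $E$. There is $x_Q\in E\cap Q^*$ such that
$$
\int_{Q^*\cap B_\rho(x_Q)}g_k^q\,dx\le c\rho^d\ell_Q^{n-d}m_Q^q\qquad\text{for all }\rho\le2\,{\rm diam}\,Q^*.
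$$
Indeed, if $c$ is large and there were no such point, \eqref{aone} and Vitali's covering lemma would contradict the thickness of $E$. By H\"older's inequality, \eqref{sob} and (J2),
\begin{equation}\label{pin}
r_Q^{|\alpha|}|D^\alpha P(x_Q)|\le c_1\omega_Q,\qquad P\in\Sigma_Q,\ |\alpha|<j.
\end{equation}
In all other cases $x_Q$ is the center of $Q$. We set
$$
|P|_Q=|P|_{x_Q,r_Q},\qquad\cB_Q=\{P:|P|_Q\le\omega_Q\},\qquad\sigma_Q=\Sigma_Q+\cB_Q.
$$
The norm $|P|_Q$ is comparable to $\sup_Q|P|$, and by \eqref{taylor}, along a chain,
\begin{equation}\label{norms}
\tfrac12|P|_{Q_i}\le|P|_{Q_0}\le2A^{i(l-1)}|P|_{Q_i}.
\end{equation}
By \eqref{step} and \eqref{aone}, we can fix $c_1\ge1$ so that, in addition to \eqref{pin},
\begin{equation}\label{lip}
\Sigma_{Q'}\subset\Sigma_Q+c_1\cB_{Q'}\qquad\text{whenever $Q'$ is a parent of $Q$}.
\end{equation}

\begin{defi}
A cube $Q\in\cD_k$ is free if $4c_1\cB_Q\subset\Sigma_Q$. It is idle if $k\ge1$ and every parent $Q'$ of $Q$ is free and satisfies $m_{Q'}=m_Q$. It is active if it is not idle.
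\end{defi}

We shall use the following cancellation rule, obtained by comparing support functions: if $\Sigma$ is closed and convex, $a>b$ and $a\cB_Q\subset\Sigma+b\cB_Q$, then $(a-b)\cB_Q\subset\Sigma$.

\begin{lemma}\label{run}
Idle cubes are free. If $Q_0,\dots,Q_t$ is a chain, $t\ge1$, and $Q_1,\dots,Q_{t-1}$ are idle, then
$$
\sum_{i<t}\cB_{Q_i}\subset2\cB_{Q_0},\qquad\sigma_{Q_0}\subset\sigma_{Q_t}+3c_1\cB_{Q_0},\qquad\cB_{Q_0}\subset2A^l\sigma_{Q_t}.
$$
\end{lemma}

\begin{proof}
By \eqref{norms}, $\cB_{Q_i}\subset2A^{-i}\cB_{Q_0}$ as long as $m_{Q_i}=m_{Q_0}$. This gives the first inclusion. Then \eqref{lip} gives $\Sigma_{Q_0}\subset\Sigma_{Q_t}+2c_1\cB_{Q_0}$, hence the second. If $Q_0$ is free, cancellation yields $2c_1\cB_{Q_0}\subset\Sigma_{Q_t}$. This proves the third inclusion for $t\ge2$ and, since $A\ge4$, shows that idle cubes are free. For $t=1$, \eqref{norms} gives $\cB_{Q_0}\subset2A^l\cB_{Q_1}$.
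\end{proof}

Let $\tau_Q=\sup\{|P|_Q/\omega_Q:P\in\Sigma_Q\}\in[0,\infty]$ and
$$
b_Q=\begin{cases}0,&\text{if $Q$ is idle},\\ m_Q,&\text{if $Q\in\cD_0$ or $m_{Q'}<m_Q$ for some parent $Q'$},\\ \min\{1,\tau_Q\}m_Q,&\text{otherwise}.\end{cases}
$$
We put $G_k=\sum_{Q\in\cD_k}b_Q\chi_Q$ and $G=\sum_kG_k$.

\begin{lemma}\label{carl}
We have $\|G\|_p\le c\|h\|_p$ and $\sum_Q\ell_Q^nb_Q^p\le c\|h\|_p^p$.
\end{lemma}

\begin{proof}
If $Q\in\cD_k$ meets $E$, choose $f_Q\in J$ with $|\nabla^lf_Q|\le g_k$ on $Q^*$ and
$$
\tfrac12\min\{1,\tau_Q\}\omega_Q\le|P_Qf_Q|_Q\le\omega_Q.
$$
Otherwise let $f_Q$ be the constant $\omega_Q$. By \eqref{max}, $|\nabla^if_Q|\le c\ell_Q^{l-i}g_k$ on $Q^*$ for $i\le l$. We claim that if a chain leads from $Q$ to a cube $R$ which is not free (possibly $R=Q$), then
\begin{equation}\label{claim}
|f_Q|\le c\ell_R\ell_Q^{l-1}g\qquad\text{a.e. on }R.
\end{equation}
Both cubes then meet $E$. Let $a=\ell_R^{-n}\int f_Q\psi_R$ and $t=(\ell_Q/\ell_R)^{l-1}$. By the first order case of \eqref{max}, $|f_Q-a|\le c\ell_R\ell_Q^{l-1}g_k$ on $R$. Let $V\in\cP$ with $|V|_R\le1$. Then $Vf_Q\in J$ and $|\nabla^l(Vf_Q)|\le ctg_k$ on $R^*$. Hence, by \eqref{proj} and \eqref{aone},
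$$
aV=P_R(Vf_Q)-P_R(V(f_Q-a))\in ct(\Sigma_R+\cB_R).
$$
Since $V$ is arbitrary and $R$ is not free, cancellation gives $|a|\le ct\omega_R$, and \eqref{claim} follows.

For a parent $Q'$ of $Q$, define $\Phi_{Q',Q}=m_Q$ if $m_{Q'}<m_Q$; $\Phi_{Q',Q}=\ell_Q^{-l}|f_Q|$ if $m_{Q'}=m_Q$ and $Q'$ is not free; and $\Phi_{Q',Q}=0$ otherwise. By \eqref{proj}, for $Q\notin\cD_0$,
\begin{equation}\label{bq}
b_Q\le c\ell_Q^{-n}\sum_{Q'}a_{Q',Q}\int\Phi_{Q',Q}\psi_Q\,dx.
\end{equation}
For every chain $Q_0,\dots,Q_K$ we have $\sum_i\Phi_{Q_{i-1},Q_i}\le cg$ a.e. on $Q_K$. Indeed, the terms of the first kind are distinct powers of $2$ not exceeding $g$. If $Q_s$ is the last cube which is not free, the terms of the second kind have $i\le s+1$, and they are at most $cA^{i-s}g$ by \eqref{claim} and the bound $|f_Q|\le c\ell_Q^lg$.

Now average over the chains from $\cD_0$ to $\cD_K$ with the weights $a_{Q_0,Q_1}\cdots a_{Q_{K-1},Q_K}\psi_{Q_K}(x)$. By \eqref{refine} their sum is $1$, and the chains through a given pair $Q',Q$ have total weight $a_{Q',Q}\psi_Q(x)$. Letting $K\to\infty$, we get $\sum a_{Q',Q}\psi_Q\Phi_{Q',Q}\le cg$. Together with \eqref{bq} and $G_0\le cg$, this gives $\int Gv\le c\int g\,\cM v$ for all $v\ge0$. The first estimate follows by duality. Since $b_Q\le g$ on $Q$, we have $\sum\ell_Q^nb_Q^p\le\int Gg^{p-1}$, which gives the second.
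\end{proof}

We can now define the approximate extensions. Take $C_0=3c_1+2A^l$ in Lemma~\ref{stab}. If $Q$ is active and meets $E$, let $S_Q=S(\sigma_Q,x_Q,r_Q,\omega_Q)$. By Lemma~\ref{stab}~(i), $|(I-S_Q)P|_Q\le c\ell_Q^lb_Q$ for $P\in\Sigma_Q$. Hence there is a linear map $u_Q:W^{l,p}_{loc}\to\cP$ such that, if $Q\in\cD_k$,
\begin{equation}\label{uq}
\begin{aligned}
u_Qf&=(I-S_Q)P_Qf&&\text{if }f\in J,\\
|u_Qf|_Q&\le c\ell_Q^lb_Q&&\text{if }|\nabla^lf|\le g_k\text{ a.e. on }Q^*.
\end{aligned}
\end{equation}
To obtain it, apply the Hahn-Banach theorem to each coordinate, on the space $Y$ where the seminorm $\|\nabla^lf/g_k\|_{L^\infty(Q^*)}$ is finite. Then extend algebraically, first to $Y+J$ and then to the whole space. For all other cubes we set $S_Q=I$ and $u_Q=0$, and \eqref{uq} still holds.

We define linear maps with values in $\cP$, recursively in $k$, by
\begin{gather*}
\bar T_Q=\sum_{Q'}a_{Q',Q}T_{Q'}\qquad(\bar T_Q=0\text{ if }Q\in\cD_0),\\
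X_Q=P_Q-\bar T_Q,\qquad Z_Q=S_QX_Q+u_Q,\qquad T_Q=P_Q-Z_Q,
\end{gather*}
and we set $T^kf=\sum_{Q\in\cD_k}\psi_QT_Qf$, $T^{-1}=0$. Then
\begin{gather}
T^k-T^{k-1}=\sum_{Q\in\cD_k}\psi_Q(T_Q-\bar T_Q),\qquad T_Q-\bar T_Q=X_Q-Z_Q,\label{incr}\\
X_Q=\sum_{Q'}a_{Q',Q}(Z_{Q'}+P_Q-P_{Q'}),\qquad Q\notin\cD_0.\label{rec}
\end{gather}
Note that $T_Q=\bar T_Q$ unless $Q$ is active and meets $E$. By induction and \eqref{uq}, $T_Qf=0$ for all $Q$ if $f\in J$.

In the sequel $P_xf\in\cP$ is the Taylor polynomial of $f$ at $x$, defined for a.e. $x$. Since $|\cdot|_Q$ is the maximum of the moduli of $N$ functionals, for every linear map $V$ into $\cP$
\begin{equation}\label{dual}
\sum_i|Vf_i|_Q^p\le N\sup\Big\{\Big|V\sum_it_if_i\Big|_Q^p:\ \sum_i|t_i|^{p'}\le1\Big\}.
\end{equation}

\begin{lemma}\label{point}
Let finitely many $f_i\in W^{l,p}_{loc}$ and integers $k_i\ge0$ be given. Let $x$ be a point such that, for all $k$ and all $Q\in\cD_k$ containing $x$,
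\begin{equation}\label{hyp}
\begin{aligned}
\sum_{k_i\le k}|\nabla^lf_i|^p&\le g_k^p&&\text{a.e. on }Q^*,\\
\sum_{k_i=k}|X_Qf_i|_Q^p&\le\omega_Q^p&&\text{if $Q$ meets $E$}.
\end{aligned}
\end{equation}
\begin{itemize}
\item[(i)] If $f^k=\sum_{k_i\le k}t_if_i$ with $\sum|t_i|^{p'}\le1$, then $Z_Qf^k\in c\sigma_Q$ and $(T_Q-\bar T_Q)f^k\in c\cB_Q$ for all $Q\in\cD_k$ containing $x$.
\item[(ii)] For almost every such $x$ and all $K\ge\max k_i$,
$$
\sum_i\la T^Kf_i-T^{k_i}f_i\ra(x)^p\le c\Big(g(x)^p+G(x)^p+\sum_iR_i(x)^p\Big),
$$
where $R_i(x)$ is the sum of $\ell_Q^{-l}|T_Qf_i-P_xf_i|_Q$ over the cubes $Q\in\cD_{k_i}$ which contain $x$ and meet $E$.
\end{itemize}
\end{lemma}

\begin{proof}
All cubes considered contain $x$; the other $\psi_Q$ vanish at $x$ together with their derivatives up to order $l$. In (i) we may assume that $Q$, and hence each of its ancestors, meets $E$. Write $X_Qf^k=Y_Q+y_Q$ with $Y_Q=X_Qf^{k-1}$. Then $y_Q\in\cB_Q$ by \eqref{hyp}, $Y_Q=0$ on $\cD_0$, and by \eqref{rec}
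\begin{gather*}
Y_Q=\sum_{Q'}a_{Q',Q}(S_{Q'}Y_{Q'}+\varepsilon_{Q',Q}),\\
\varepsilon_{Q',Q}=S_{Q'}y_{Q'}+(u_{Q'}+P_Q-P_{Q'})f^{k-1}\in c\cB_{Q'}.
\end{gather*}
So $Y_Q$ is a convex combination, over the chains $Q_0,\dots,Q_k=Q$, of the final values of the recursions $Y_0=0$, $Y_{s+1}=S_{Q_s}Y_s+\varepsilon_{Q_s,Q_{s+1}}$. In each chain retain only the active cubes and the last cube. At the discarded ones $S_{Q_s}=I$. Thus, by Lemma~\ref{run}, Lemma~\ref{stab}~(iii) applies after division by a constant, and $Y_Q\in c\sigma_Q$. Statement (i) now follows from Lemma~\ref{stab}~(i) and \eqref{uq}.

We turn to (ii). For $Q\in\cD_k$ put $\|V\|_Q=(\sum_{k_i\le k}|Vf_i|_Q^p)^{1/p}$. By (i) and \eqref{dual}, $\|T_Q-\bar T_Q\|_Q\le c\omega_Q$, and $\|Z_Q\|_Q\le c\omega_Q$ if $\tau_Q\le1$. By \eqref{refine} there is an infinite chain $Q=Q_0,Q_1,\dots$ of cubes containing $x$. Outside a null set, $P_{Q_s}f_i\to P_xf_i$ by \eqref{max}, and $m_{Q_s}\le g(x)$. By \eqref{step} and \eqref{norms},
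$$
\|P_Q-P_x\|_Q\le c\ell_Q^l\sum_{s\ge0}A^{-s}m_{Q_s}.
$$
Moreover $m_{Q_s}\le m_Q+G_{k+1}(x)+\dots+G_{k+s}(x)$. Set $W_Q=T_Q-P_x$ if $\tau_Q\le1$, and $W_Q=0$ otherwise. We have shown that
\begin{equation}\label{wq}
\ell_Q^{-l}\|W_Q\|_Q\le c\min\Big\{g(x),\ m_Q+\sum_{s\ge1}A^{-s}G_{k+s}(x)\Big\}.
\end{equation}
With $x$ frozen, put $V_Q=T_Q-W_Q-\sum_{Q'}a_{Q',Q}(T_{Q'}-W_{Q'})$. By \eqref{refine},
\begin{equation}\label{tele}
T^K-T^{k_i}=\sum_{Q\in\cD_K}\psi_QW_Q-\sum_{Q\in\cD_{k_i}}\psi_QW_Q+\sum_{k_i<k\le K}\ \sum_{Q\in\cD_k}\psi_QV_Q.
\end{equation}
If $Q$ is idle, then $Q$ and its parents are free and $T_Q=\bar T_Q$, so $V_Q=0$. If $\tau\le1$ for $Q$ and all its parents, again $V_Q=0$. In the remaining cases
$$
m_Q\le G_k(x)+G_{k-1}(x).
$$
Indeed, if $b_Q\ne m_Q$, then $\tau_Q<1$ and some parent has $\tau_{Q'}>1$ and $m_{Q'}=m_Q$. This parent is not free, since otherwise $Q$ would be free as in Lemma~\ref{run}. Hence it is active and $b_{Q'}=m_Q$. By \eqref{wq} we conclude that in all cases
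$$
\ell_Q^{-l}\Big(\sum_{k_i<k}|V_Qf_i|_Q^p\Big)^{1/p}\le c\sum_{s\ge-1}A^{-s}G_{k+s}(x).
$$
Now apply \eqref{tele} to $f_i$, use $\la\psi_QP\ra\le c\ell_Q^{-l}|P|_Q$, and take the $\ell^p$ norm in $i$. The three terms contribute at most $cg(x)$, $c(\sum R_i(x)^p)^{1/p}$ and $cG(x)$ respectively.
\end{proof}

\subsection{The general case}

We first choose majorants suited to finitely many functions and balls. They are constructed together with the operator, one level at a time.

\begin{lemma}\label{finite}
Let finitely many compactly supported functions $f_i\in W^{l,p}(\R^n)$ and balls $B^i=B_{A^{-k_i}}(z_i)$ be given, where $k_i\ge0$ are integers. Let $w_i(y)=(1+A^{k_i}|y-z_i|)^{-\mu}$. There is an admissible map $T$ on the span of the $f_i$ such that
$$
\sum_i\int_{B^i}\la Tf_i\ra^pdx\le c\,\mathcal E,\qquad\mathcal E:=\sum_i\int_{\R^n}w_i\la f_i\ra^pdx.
$$
\end{lemma}

\begin{proof}
We may assume $\mathcal E>0$. For $k\le k_i$, let $\cQ_{i,k}$ be the set of cubes in $\cD_k$ meeting both $E$ and $B^i$. It has at most $c$ elements, and their parents are in $\cQ_{i,k-1}$. For $\varepsilon>0$ define
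$$
h_k^p=\sum_iw_i\la f_i\ra^p+\varepsilon\sum_{k_i\le k}\ \sum_{Q\in\cQ_{i,k_i}}\ell_Q^{-lp}\sup_Q|X_Qf_i|^p\,\chi_Q.
$$
This is not circular, because for $Q\in\cD_k$ the map $X_Q$ involves only $h_0,\dots,h_{k-1}$. The sequence is eventually equal to some $h\in L^p$.

{\it Step 1: $\|h\|_p^p\le2\mathcal E$ for a suitable $\varepsilon$.} In this step constants do not depend on $\varepsilon$. If $Q$ meets $E$ and $Q'$ is a parent of $Q$, then
\begin{equation}\label{contr}
|S_QP|_Q\le2NA^{-j}|P|_{Q'}.
\end{equation}
For $j=0$ this follows from Lemma~\ref{stab}~(i). For $j\ge1$, \eqref{pin} shows that $Q$ is not free, hence active, and that Lemma~\ref{stab}~(ii) applies. We may thus remove from $P$ its Taylor polynomial of degree $j-1$ at $x_Q$, which gains the factor $A^{-j}$.

Let $\xi_{i,k}$, $\zeta_{i,k}$, $v_{i,k}$ be the maxima over $Q\in\cQ_{i,k}$ (zero if this set is empty) of
$$
\ell_Q^{\frac np-l}|X_Qf_i|_Q,\qquad\ell_Q^{\frac np-l}|Z_Qf_i|_Q,\qquad\ell_Q^{\frac np-l}|u_Qf_i|_Q+\|\la f_i\ra\|_{L^p(Q^*)}
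$$
respectively. We have $\xi_{i,0}+\zeta_{i,0}\le cv_{i,0}$. By \eqref{rec}, \eqref{step}, \eqref{contr} and \eqref{A},
$$
\zeta_{i,k}\le A^{-\nu/p}\zeta_{i,k-1}+c(v_{i,k}+v_{i,k-1}),\qquad\xi_{i,k}\le c(\zeta_{i,k-1}+v_{i,k-1}).
$$
Since $\nu<n$, it follows that
$$
\Theta_i:=\sum_{k\le k_i}A^{-n(k_i-k)/p}(\xi_{i,k}+\zeta_{i,k}+v_{i,k})\le c\sum_{k\le k_i}A^{-\nu(k_i-k)/p}v_{i,k}.
$$
By H\"older's inequality, $\Theta_i^p\le c\sum_kA^{-\nu'(k_i-k)}v_{i,k}^p$, where $\nu'=(\mu+\nu)/2$.

If $Q\in\cQ_{i,k}$, then $A^{-\mu(k_i-k)}\le cw_i$ on $Q^*$. Hence the terms $\|\la f_i\ra\|_{L^p(Q^*)}$ contribute at most $c\mathcal E$ to $\sum_i\Theta_i^p$. For the same reason, for fixed $Q\in\cD_k$,
$$
\sum_{i:\,Q\in\cQ_{i,k}}A^{-\mu(k_i-k)}|\nabla^lf_i|^p\le cg_k^p\quad\text{on }Q^*,
$$
so that by \eqref{uq} and \eqref{dual}
$$
\sum_{i:\,Q\in\cQ_{i,k}}A^{-\mu(k_i-k)}|u_Qf_i|_Q^p\le c\ell_Q^{lp}b_Q^p.
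$$
Lemma~\ref{carl} now gives $\sum_i\Theta_i^p\le c\mathcal E+c\sum_Q\ell_Q^nb_Q^p\le c\|h\|_p^p$. On the other hand $\|h\|_p^p\le\mathcal E+c\varepsilon\sum_i\Theta_i^p$. Fixing $\varepsilon$ to be a small constant, we obtain
\begin{equation}\label{mass}
\|h\|_p^p\le2\mathcal E,\qquad\sum_i\Theta_i^p\le c\mathcal E.
\end{equation}

{\it Step 2: the estimate for $T^K$.} Given $x$, the functions $f_i/c$ with $x\in B^i$ satisfy \eqref{hyp} for a suitable $c$. The first condition holds because $w_i\ge1/c$ on $Q^*$ when $k\ge k_i$. The second holds by the definition of $h_k$, because $m_Q\ge c^{-1}\inf_Qh_k$. By \eqref{incr} and \eqref{max},
$$
\|\la T^{k_i}f_i\ra\|_{L^p(B^i)}+\|R_i\|_{L^p(B^i)}\le c\Theta_i.
$$
Integrating Lemma~\ref{point}~(ii) and using Lemma~\ref{carl} and \eqref{mass}, we get
\begin{equation}\label{tk}
\sum_i\int_{B^i}\la T^Kf_i\ra^pdx\le c\mathcal E,\qquad K\ge\max k_i.
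\end{equation}

{\it Step 3: passage to the limit.} Let $f$ be in the span of the $f_i$. In this step $C$ may depend on all the data, but not on $K$ or $Q$. Since the supports are compact, $\la f\ra\le Ch_0$. Hence Lemma~\ref{point} applies at every point to the single function $f/C$, with $k_1=0$. It gives $\la T^Kf\ra\le C(g+G)$ and $|T^Kf-T^{K-1}f|\le CA^{-Kl}g$. So $T^Kf$ converges weakly in $W^{l,p}(\R^n)$ to a function $Tf$. The map $T$ is linear, it vanishes on the elements of $J$, and it inherits \eqref{tk}.

Since $Z_Qf\in C\sigma_Q$, for each $Q\in\cD_K$ there is $F_Q$ with
$$
\psi_QF_Q\in J,\qquad|\nabla^lF_Q|\le Cg_K\ \text{ on }Q^*,\qquad|P_QF_Q-Z_Qf|_Q\le C\omega_Q
$$
(if $Q$ does not meet $E$, take $F_Q=Z_Qf$). By \eqref{max}, the derivatives of order $s\le l$ of
$$
f-T^Kf-\sum_{Q\in\cD_K}\psi_QF_Q=\sum_{Q\in\cD_K}\psi_Q(f-P_Qf+Z_Qf-F_Q)
$$
are bounded by $CA^{-K(l-s)}g$, so this function tends weakly to zero. Since $\sum\psi_QF_Q\in J$ and $J$ is weakly closed, $f-Tf\in J$.
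\end{proof}

A single operator is now obtained by convexity.

\begin{theorem}\label{ball}
Assume {\rm(J1)}, {\rm(J2)} and $0<\mu<n-(l-j)p$. There is an admissible map $T$ on $W^{l,p}_{loc}(\R^n)$ such that
\begin{equation}\label{est}
\int_{B_r(x)}\la Tf\ra^pdy\le c\int_{B_c(x)}\Big(1+\frac{|y-x|}r\Big)^{-\mu}\la f\ra^pdy
\end{equation}
for all $f\in W^{l,p}_{loc}(\R^n)$, $x\in\R^n$ and $0<r\le1$.
\end{theorem}

\begin{proof}
Let $W_c$ be the space of compactly supported functions in $W^{l,p}(\R^n)$. An admissible map on a subspace of $W_c$ extends to an admissible map on $W_c$: let it vanish on $J\cap W_c$, and be the identity on an algebraic complement of the sum of the two subspaces. The admissible maps on $W_c$ form a convex set.

Consider finitely many pairs $(f_i,B^i)$ as in Lemma~\ref{finite}, normalized by $\int w_i\la f_i\ra^p=1$, and let $c$ be the constant of that lemma. The vectors $(y_i)$ such that $y_i\ge\int_{B^i}\la Tf_i\ra^p$ for some admissible $T$ and all $i$ form a convex set. If it did not meet $\{y:\max y_i<2c\}$, there would be $t_i\ge0$ with $\sum t_i=1$ and $\sum t_iy_i\ge2c$ on it. This contradicts Lemma~\ref{finite} for the functions $t_i^{1/p}f_i$. Hence, for every finite set $\mathcal F$ of pairs, some admissible $T_{\mathcal F}$ satisfies
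\begin{equation}\label{each}
\int_{B^i}\la T_{\mathcal F}f_i\ra^pdx\le2c\int w_i\la f_i\ra^pdx\qquad\text{for each pair in }\mathcal F.
\end{equation}

Take an ultrafilter refining the order by inclusion of the sets $\mathcal F$. For each $f\in W_c$, the functions $T_{\mathcal F}f$ are eventually bounded in $W^{l,p}$ of any given ball, so they have a weak local limit $T_0f$. The map $T_0$ is linear and satisfies \eqref{each} for all pairs. It is admissible, since $J$ is weakly closed.

Finally, let $\varphi_z$, $z\in\Z^n$, be the translates of a function in $C^\infty_c(\R^n)$ such that $\sum\varphi_z^2=1$. The map $Tf=\sum_z\varphi_zT_0(\varphi_zf)$ is admissible on $W^{l,p}_{loc}$ and satisfies \eqref{est}.
\end{proof}

\begin{cor}\label{morrey}
Let $0\le\lambda<\mu$, and let $\phi(\rho)\le C(\rho/r)^\lambda\phi(r)$ whenever $0<r\le\rho$. Then the operator $T$ of Theorem~\ref{ball} is bounded on $W^lM^\phi_p(\R^n)$.
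\end{cor}

\begin{proof}
Let $\|f\|_{W^lM^\phi_p}\le1$. For $r\le1$, the right-hand side of \eqref{est} is at most $c\sum_{i\ge0}2^{-i\mu}\phi(2^ir)$, hence at most a constant times $\phi(r)$. For $r>1$, summing \eqref{est} over unit balls gives $\int_{B_r(x)}\la Tf\ra^p\le c\int_{B_{cr}(x)}\la f\ra^p\le c\phi(cr)$.
\end{proof}

\section{Linear extension operators on general open and closed sets}

From now on $0<\lambda<n$ and $B_\rho=B_\rho(0)$. The next lemma shows that linearity forces the existence of extensions which are good in the Lebesgue norm and in the Morrey norm at the same time.

\begin{lemma}\label{transfer}
For $m\in\N$, let $K_m\supset\R^n\setminus\overline{B_1}$, and let $F_{0,m},F_{1,m}$ be non-zero smooth functions, supported in $\overline{B_1}$, which agree on $K_m$. Assume that all $K_m$ are open, or that all are closed and $lp>n-\lambda$. There is a bounded set $E$, open or closed accordingly, with the following property. If $E$ admits a linear extension operator, there are $F_m\in W^{l,p}(\R^n)$ with $F_m=F_{0,m}$ on $K_m$ and
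\begin{equation}\label{both}
\|\nabla^lF_m\|_p\le C\|\nabla^lF_{0,m}\|_p,\qquad\|\nabla^lF_m\|_{M^\lambda_p}\le C\|\nabla^lF_{1,m}\|_{M^\lambda_p},
\end{equation}
where $C$ is independent of $m$. If $n\ge2$ and all $K_m$ are open and connected, then $E$ is connected.
\end{lemma}

\begin{proof}
Choose disjoint cubes $U_m\subset B_{1/2}\setminus\{0\}$ converging to the origin. Divide $U_m$ into equal cubic cells of side $4R_m$, where $R_m$ is small and will be specified below. In the cell with center $z$ make the hole $z+R_m(\R^n\setminus K_m)$. Let $E$ be obtained by removing all the holes from $B_1\setminus\{0\}$ in the open case, and from $\overline{B_1}$ in the closed case. The topological assertions are clear.

Fix $m$ and drop it from the notation. Let $u$ be the side of $U$, and put $a_0=\|\nabla^lF_0\|_p^p$, $a_1=\|\nabla^lF_1\|_{M^\lambda_p}^p$ and $F_i^z(x)=F_i((x-z)/R)$. If $R$ is small enough, then for all choices of signs
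\begin{equation}\label{two}
\|F_1^z\|^p_{W^lM^\lambda_p}\le cR^{n-\lambda-lp}a_1,\qquad\Big\|\sum_z\pm F_0^z\Big\|^p_{W^lM^\lambda_p}\le cu^{n-\lambda}R^{-lp}a_0,
\end{equation}
with $c$ independent of $m$. Indeed, the derivatives of order less than $l$ are negligible as $R\to0$, and the first bound follows by scaling. For the second, a ball of radius $r\ge R$ meets at most $c(\min\{r,u\}/R)^n$ cells, each carrying the integral $R^{n-lp}a_0$. Smaller balls contribute at most $cR^{n-\lambda-lp}\|\nabla^lF_0\|_\infty^p$, which is negligible as well.

Let $T$ be a linear extension operator for $E$ and let $f_z=F_0^z|_E=F_1^z|_E$. By Jensen's inequality for independent random signs, and by \eqref{two},
$$
\sum_z\int_{B_R(z)}|\nabla^lTf_z|^pdx\le\mathbb E\int_U\Big|\nabla^lT\sum_z\pm f_z\Big|^pdx\le c\|T\|^pu^nR^{-lp}a_0.
$$
There are $(u/4R)^n$ cells, so for one of them $\int_{B_R(z)}|\nabla^lTf_z|^p\le c\|T\|^pR^{n-lp}a_0$. In that cell $Tf_z$ vanishes outside $\overline{B_R(z)}$. Extend it by zero outside the cell and rescale. The resulting function $F$ satisfies the first inequality in \eqref{both} by the choice of $z$, and the second by \eqref{two}.
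\end{proof}

For $F$ supported in $\overline{B_1}$ one may take $P=0$ in \eqref{sob}. We shall combine this with H\"older's inequality in the form
\begin{equation}\label{hold}
r^{k-n}\|\nabla^lF\|_{L^1(B_r(x))}\le c\min\big\{r^{k-\frac np}\|\nabla^lF\|_p,\ r^{k-\frac{n-\lambda}p}\|\nabla^lF\|_{M^\lambda_p}\big\}.
\end{equation}
Fix $\zeta\in C^\infty(\R)$ equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. For $b\ge ea>0$ set $\zeta_{a,b}(x)=\zeta(\log(|x|/a)/\log(b/a))$. For $1\le k\le l$ we have
\begin{equation}\label{cut}
|\nabla^l(x_1^{l-k}\zeta_{a,b})|\le\frac{c\,|x|^{-k}}{\log(b/a)}\,\chi_{\{a\le|x|\le b\}}.
\end{equation}

\begin{lemma}\label{reson}
If $n-\lambda\le kp\le n$ for some $k\in\{1,\dots,l\}$, there is a bounded open set which admits no linear extension operator. If moreover $kp\le n-1$, it can be taken connected. If $lp>n-\lambda$, there is also a compact set which admits none.
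\end{lemma}

\begin{proof}
Let $\rho$ run through a sequence tending to $0$, let $L=\log(1/\rho)$, and let $K=B_\rho\cup(\R^n\setminus\overline{B_1})$, or its closure in the compact case.

If $kp>n-\lambda$, take $F_0=x_1^{l-k}\zeta_{\rho,1}$ and $F_1=x_1^{l-k}\zeta_{1/e,1}$. Since $kp\le n$, \eqref{cut} gives $\|\nabla^lF_0\|_p\le cL^{1/p-1}\to0$, while $F_1$ is fixed.

If $kp=n-\lambda$, take $F_0=x_1^{l-k}\zeta_{\rho,e\rho}$ and $F_1=x_1^{l-k}\zeta_{\rho,1}$. Then $\|\nabla^lF_0\|_p\le c\rho^{\lambda/p}$ and $\|\nabla^lF_1\|_{M^\lambda_p}\le c/L$.

Suppose that the set of Lemma~\ref{transfer} admits a linear extension operator, and let $F$ satisfy \eqref{both}. Since $F=x_1^{l-k}$ on $B_\rho$, \eqref{sob} gives
$$
1\le|D_1^{l-k}F(0)|\le c\int_\rho^cr^{k-n}\|\nabla^lF\|_{L^1(B_r)}\frac{dr}r.
$$
In the first case the right-hand side tends to $0$, by \eqref{hold} and dominated convergence. In the second it is at most $C\int_1^\infty\min\{t^{-\lambda/p},1/L\}\,dt/t$, which also tends to $0$. This is a contradiction.

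Now let $kp\le n-1$, so that $n\ge3$, and write $x=(\bar x,x_n)$. Add to $K$ the tube $\{|\bar x|<\varepsilon\}$, which makes it connected, and replace $F_0$ by
$$
F_0+\zeta_{\varepsilon,1}(\bar x)(F_1-F_0).
$$
This function agrees with $F_1$ on the new set. The difference $F_1-F_0$ is $x_1^{l-k}$ times a test function. By \eqref{cut} and Poincar\'e's inequality, $x_1^{l-k}\zeta_{\varepsilon,1}(\bar x)\to0$ in $W^{l,p}(\R^{n-1})$ as $\varepsilon\to0$. Thus $\|\nabla^lF_0\|_p$ is at most doubled if $\varepsilon=\varepsilon(\rho)$ is small, and the same argument applies.
\end{proof}

For closed sets there is a second obstruction.

\begin{lemma}\label{closed}
If $n\ge2$ and $(l-1)p>n-\lambda$, there is a compact set which admits no linear extension operator.
\end{lemma}

\begin{proof}
Let $s=l-(n-\lambda)/p>1$ and choose $t$ with $\max\{1,l-n/p\}<t<s$. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. For $\rho\to0$, take
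\begin{gather*}
K=(\R^n\setminus B_1)\cup\{\rho\mathbf e_1,2\rho\mathbf e_1,\dots,l\rho\mathbf e_1,\rho^t\mathbf e_2\},\\
F_0(x)=\rho^t\zeta_{1/e,1}(x/\rho),\qquad F_1(x)=x_2\zeta_{1/e,1}(x).
\end{gather*}
These functions agree on $K$ for small $\rho$, and $\|\nabla^lF_0\|_p=c\rho^{t-l+n/p}\to0$. Suppose that $F$ satisfies \eqref{both}. By \eqref{sob} and \eqref{hold} with $k=l-1$, we have $\|\nabla F\|_\infty\to0$. By the same formulas with $k=l$, $F$ differs from an element of $\cP$ by at most $C\rho^s$ on $B_{2l\rho}$. Taking the difference of order $l$ with step $\rho\mathbf e_1$, we get $|F(0)|\le C\rho^s$. Hence
$$
\rho^t=F(\rho^t\mathbf e_2)\le C\rho^s+\rho^t\|\nabla F\|_\infty,
$$
which is impossible for small $\rho$. Lemma~\ref{transfer} completes the proof.
\end{proof}

We are now in a position to prove the classification.

\begin{theorem}\label{main}
Let $l\in\N$, $1<p<\infty$ and $0<\lambda<n$. For the space $W^lM^\lambda_p(\R^n)$ we have:
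\begin{itemize}
\item[(i)] Every open set admits a linear extension operator if and only if there is no $k\in\{1,\dots,l\}$ with $n-\lambda\le kp\le n$.
\item[(ii)] Every connected open set admits a linear extension operator if and only if there is no $k\in\{1,\dots,l\}$ with $n-\lambda\le kp\le n-1$.
\item[(iii)] Let $n\ge2$ and $lp>n-\lambda$. Every closed set admits a linear extension operator if and only if $lp>n$ and $(l-1)p<n-\lambda$.
\end{itemize}
When the condition holds, the norm of the operator is bounded in terms of $n,l,p,\lambda$ and, in {\rm(ii)}, of a lower bound for the diameter of the set. When it fails, there is a bounded counterexample.
\end{theorem}

\begin{proof}
Necessity in (i) and (ii) is Lemma~\ref{reson}. In (iii) it follows from Lemma~\ref{reson} if $lp\le n$ or $(l-1)p=n-\lambda$, and from Lemma~\ref{closed} if $(l-1)p>n-\lambda$.

To prove sufficiency, let $J$ be the space of functions in $W^{l,p}_{loc}(\R^n)$ vanishing on the given set $E$. In (i) take $d=0$ and in (ii) take $d=1$. Let $k$ be the largest integer in $\{0,\dots,l\}$ with $kp<n-\lambda$, and let $j=l-k$. If $j\ge1$, then $(k+1)p\ge n-\lambda$, hence $(l-j+1)p>n-d$ by hypothesis. As $E$ is open, (J1) and (J2) hold. In (iii) take $d=0$ and $j=1$. Since $lp>n$, the space $W^{l,p}_{loc}$ embeds into the continuous functions, so $J$ is closed and satisfies (J1) and (J2).

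In all cases we can choose $\mu$ with $\lambda<\mu<n-(l-j)p$. Let $T$ be given by Theorem~\ref{ball}. Since $T$ is admissible, $Tf$ depends only on $f|_E$ and agrees with $f$ on $E$. By Corollary~\ref{morrey}, $f|_E\mapsto Tf$ is the required operator.
\end{proof}

\begin{remark}
Let $\Omega$ be open, and define $W^lM^\lambda_p(\Omega)$ intrinsically, as in \cite{fl}, by requiring $\chi_\Omega\la f\ra\in M^\lambda_p$. If each of its elements has some extension in $W^lM^\lambda_p(\R^n)$, the intrinsic and quotient norms are equivalent by the open mapping theorem. Under the condition in {\rm(i)}, or in {\rm(ii)} if $\Omega$ is connected, there is then a bounded linear extension operator on $W^lM^\lambda_p(\Omega)$.
\end{remark}

\end{document}
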